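\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cmax}{|\widetilde{\mathcal C}_{\max}|}
\newcommand{\oP}{o_{\Pr}}

\title{\scshape A short proof of the three regimes\\ of color-avoiding percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
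Two vertices of a graph with $k\ge2$ edge colors are CA-connected if no deletion of a single color separates them. For a randomly colored Erd\H{o}s-R\'enyi graph, Lichev and Schapira identified three regimes, where the largest CA-component has linear size, logarithmic size, and size at most $k$. We give a short proof of their theorem that uses neither local limits nor a large deviation optimization, and we find the constant of the logarithmic regime in closed form.

One assertion of their theorem needs correcting. In the subcritical regime, the numbers of CA-components of sizes $2,\dots,k$ converge to independent Poisson variables only when $k=2$. We determine the limit for every $k$, which is a compound Poisson vector.
\end{abstract}
\noindent MSC Class: 05C80, 60C05, 60K35

\section{Introduction}

Let $G$ be a multigraph in which each edge carries one of $k\ge 2$ colors. Two vertices are \emph{color-avoiding connected} (\emph{CA-connected}) if, for each color, some path between them does not use that color. The classes of this equivalence relation are the \emph{CA-components}. They are the groups of nodes that can still communicate whichever single type of link fails.

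The model goes back to Krause, Danziger and Zlati\'c~\cite{KDZ16,KDZ17} for colored vertices, and to Kadovi\'c, Krause, Caldarelli and Zlati\'c~\cite{KKCZ18} for colored edges. On Erd\H{o}s-R\'enyi graphs, R\'ath, Varga, Fekete and Molontay~\cite{RVFM22} proved a law of large numbers for the largest CA-component under a restriction on the color densities. Lichev and Schapira~\cite{LS} removed the restriction and found two further regimes, with a largest CA-component of logarithmic and of bounded size. The transition between these two was then studied by Lichev~\cite{Lic24}.

The purpose of this paper is to give a simpler proof of the main theorem of~\cite{LS}, and to correct the limit law in its last part. Statements from~\cite{LS} are quoted and numbered as in its arXiv version.

\subsection{Main results}

We keep the setting of~\cite{LS}. Fix $\lambda_1\ge\dots\ge\lambda_k>0$, and put $\Lambda=\lambda_1+\dots+\lambda_k$ and $\lambda_i^*=\Lambda-\lambda_i$, so that $\lambda_1^*\le\dots\le\lambda_k^*$. Let $G_1,\dots,G_k$ be independent random graphs on $[n]=\{1,\dots,n\}$, with $G_i$ distributed as $G(n,\lambda_i/n)$ and colored $i$. Their union $G$ is viewed as a multigraph, and $G^i$ is the union of the $G_j$ with $j\ne i$. If $\cC^i(v)$ denotes the component of $v$ in $G^i$, then the CA-component $\widetilde\cC(v)$ consists of the vertices common to $\cC^1(v),\dots,\cC^k(v)$. We write $\Cmax=\max_v|\widetilde\cC(v)|$, and $N_\ell$ for the number of CA-components of size $\ell$.

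For $\lambda>0$, let $\mu(\lambda)$ be the largest solution in $[0,1)$ of $\mu=1-\e^{-\lambda\mu}$. It is positive exactly when $\lambda>1$. Finally, set
\[
\cX=\Big\{x=(x_2,\dots,x_k)\in\mathbb Z_{\ge0}^{k-1}:\ 1\le \sum_{\ell=2}^k(\ell-1)x_\ell\le k-1\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $k\ge2$.
\begin{enumerate}[(i)]
\item There is $a_1\in[0,1)$ such that $\Cmax/n\to a_1$ in probability, and $a_1>0$ if and only if $\lambda_1^*>1$.
\item If $\lambda_k^*>1>\lambda_{k-1}^*$, then
\[
\frac{\Cmax}{\log n}\xrightarrow[n\to\infty]{\Pr}a_2=\bigg(\log\Big(1+\frac{\e^{\lambda_k-1}-\lambda_k}{\lambda_k\,\mu(\lambda_k^*)}\Big)\bigg)^{-1}>0.
\]
\item If $\lambda_k^*<1$, then $\Cmax\le k$ with probability tending to one. Furthermore, there are positive constants $(\beta_x)_{x\in\cX}$ such that
\[
(N_2,\dots,N_k)\xrightarrow[n\to\infty]{d}\sum_{x\in\cX}P_x\cdot x,
\]
where the $P_x\sim\Po(\beta_x)$ are independent Poisson variables.
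\end{enumerate}
\end{theorem}

This is Theorem~1.1 of~\cite{LS} with two changes. The constant $a_2$ is given there by a variational problem. More importantly, the limit in Part~(iii) is stated there to have independent Poisson coordinates. That assertion is true for $k=2$ and false for every $k\ge3$, as the case $\ell=2$ of the next result shows.

\begin{corollary}\label{cor:poisson}
Let $\lambda_k^*<1$. The variables $N_\ell$ with $(k+1)/2<\ell\le k$ converge jointly to independent Poisson variables with positive means. For $2\le\ell\le(k+1)/2$, the limit of $N_\ell$ is not Poisson.
\end{corollary}

The discrepancy comes from Lemma~3.5 of~\cite{LS}, according to which a cycle carries at most one CA-component of size greater than one. Consider a cycle $abcd$ whose edges $ab,bc,cd,da$ have colors $1,2,1,3$. It stays connected when color $2$ or color $3$ is deleted, and it falls into $\{b,c\}$ and $\{d,a\}$ when color $1$ is deleted. It therefore carries two CA-components of size $2$, and the expected number of such cycles in $G$ tends to $\lambda_1^2\lambda_2\lambda_3/2>0$. Independent Poisson limits do hold if one counts cycles instead of CA-components, see Lemma~\ref{lem:poisson}.

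\paragraph{Outline of the proofs.}
We share with~\cite{LS} the description of the relevant CA-components: an intersection of $k$ giants in~(i), the trace of the giant of $G^k$ on a component of $G_k$ in~(ii), and subsets of cycles in~(iii). The simplification lies in how these descriptions are justified and used.

In Part~(i), Harris' inequality shows that a union of giants fluctuates no more than the sum of the sizes of all the giants. Exposing one vertex last then gives equations for the densities of these unions. This replaces the local convergence in probability used in~\cite{LS}. The variance comparison is a standard device for positively associated variables, in the spirit of Newman~\cite{New80}. Equations of this type, combined with inclusion-exclusion, appear in~\cite{KDZ17,KKCZ18} and, for branching processes, in~\cite{RVFM22}. The positivity of $a_1$ follows from positive correlation, as in~\cite{LS}.

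Parts~(ii) and~(iii) rest on one observation, Lemma~\ref{lem:H}. Even if $G$ is supercritical, the union $H(v)$ of the subcritical components $\cC^i(v)$ is small, so exploring it rarely closes a cycle and almost never closes two. This takes the place of the subgraph counts and the two-point and conditional connectivity estimates of~\cite{LS} (Corollary~2.3, Lemmas~2.5, 3.2 and~3.3, and Remark~2.7 there).

For~(ii), it then remains to count the tree components of $G_k$ by their number of vertices in a given set. We use the moment method of Erd\H{o}s and R\'enyi~\cite{ER60}, which Lichev~\cite{Lic24} applied to random sets of vanishing density. The first moment reduces to a negative binomial series. Summing it exactly removes the energy-entropy optimization of~\cite{LS}, and no coupling of the giant with binomial sets is needed. For~(iii), it remains to count cycles, and here we truncate their length as in~\cite{LS}.

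\paragraph{Further notation and terminology.}
The size $|H|$ of a graph $H$ is its number of vertices. A \emph{potential edge} is a pair of vertices together with a color $j$. It is present in $G$ with probability $\lambda_j/n$, independently of all others. Two parallel edges count as a cycle of length~$2$. We write a.a.s.\ for ``with probability tending to one as $n\to\infty$'', and $\oP(f_n)$ for a random variable whose ratio to $f_n$ tends to $0$ in probability.

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} lists the classical facts we use and proves two lemmas. Theorem~\ref{thm:main} and Corollary~\ref{cor:poisson} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} contains a closing comment.

\section{\texorpdfstring{Preliminaries on Erd\H{o}s-R\'enyi random graphs}{Preliminaries}}\label{sec:prelim}

\subsection{Classical facts}

Besides the formulas of Cayley and Stirling, we use the following four facts.

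\begin{enumerate}[(A)]
\item \emph{The giant component} (\cite{ER60}; in this form, \cite[Theorems~3.1 and~3.6]{BJR07}). If $np\to\lambda\in(0,\infty)$, then the largest component of $G(n,p)$ has size $\mu(\lambda)n+\oP(n)$, and the second largest has size $\oP(n)$.
\item \emph{The subcritical tail} (\cite[Section~4.3]{Hof17}). If $np\le\lambda<1$, then the component $\cC(v)$ of a given vertex of $G(n,p)$ satisfies, for all integers $t\ge1$,
\[
\Pr(|\cC(v)|>t)\le\Pr(\mathrm{Bin}(nt,p)\ge t)\le\alpha(\lambda)^t,\qquad\text{where }\alpha(\lambda)=\lambda\e^{1-\lambda}<1.
\]
\item \emph{Harris' inequality} (\cite{Har60}). Two non-decreasing functions of finitely many independent Bernoulli variables have non-negative covariance.
\item \emph{The method of moments} (\cite[Theorem~6.10]{JLR00}). If all joint factorial moments of a sequence of random vectors in $\mathbb Z_{\ge0}^d$ converge to those of a vector of independent Poisson variables, then the sequence converges in distribution to that vector.
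\end{enumerate}

Once parallel edges are merged, $G^i$ is distributed as $G(n,p)$ with $p=1-\prod_{j\ne i}(1-\lambda_j/n)$. Here $np\le\lambda_i^*$ and $np\to\lambda_i^*$, so (A) applies to $G^i$, and so does (B) if $\lambda_i^*<1$.

\subsection{Cycles in a union of subcritical components}

\begin{lemma}\label{lem:H}
Fix $m\in[k]$ with $\lambda_m^*<1$, and let $H(v)=\cC^1(v)\cup\dots\cup\cC^m(v)$, where each $\cC^i(v)$ is taken with its edges in $G^i$.
\begin{enumerate}[(a)]
\item The expected number of vertices $v$ such that $H(v)$ contains a cycle is $\cO(1)$.
\item A.a.s.\ there is no vertex $v$ such that $H(v)$ contains more than one cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v$. By (B), $\Pr(|H(v)|>kt)\le k\,\alpha(\lambda_m^*)^t$ for all integers $t\ge1$. Hence
\[
\E\big[|H(v)|^2\big]=\cO(1)\qquad\text{and}\qquad\Pr\big(|H(v)|>\log^2n\big)=o(1/n).
\]
We reveal $H(v)$ by testing potential edges one at a time, in phases $i=1,\dots,m$. In phase $i$, as long as possible, we test a previously untested potential edge that has a color other than $i$ and has an endpoint reachable from $v$ along already found edges of colors other than $i$. The edges found form, together with $v$, a growing connected graph whose final state is $H(v)$.

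Call a test \emph{internal} if both endpoints belong to this graph before the test. Any other successful test attaches a new vertex. Thus $H(v)$ is a tree with $R$ additional edges, where $R$ is the number of successful internal tests. There are at most $k|H(v)|^2$ internal tests, and given the past, each succeeds with probability at most $\Lambda/n$. Therefore
\[
\Pr(R\ge1)\le\E[R]\le\frac{k\Lambda}{n}\,\E\big[|H(v)|^2\big]=\cO(1/n).
\]
Likewise, a union bound over pairs among the first $k\log^4n$ internal tests gives
\[
\Pr(R\ge2)\le\Pr\big(|H(v)|>\log^2n\big)+\Big(\frac{k\Lambda\log^4n}{n}\Big)^2=o(1/n).
\]
Summing these two bounds over $v$ proves (a) and (b).
\end{proof}

\subsection{Tree components meeting a given set}

For $S\subseteq[n]$, let $M(S)$ be the largest number of vertices of $S$ in one tree component of $G(n,\lambda/n)$, with $M(S)=0$ if there is no such component.

\begin{lemma}\label{lem:trees}
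Fix $\lambda,q\in(0,1)$, and set $\alpha=\alpha(\lambda)$, $r=\alpha q/(1-\alpha+\alpha q)$ and $a=1/\log(1/r)$. For any deterministic sets $S=S(n)$ with $|S|/n\to q$, we have $M(S)/\log n\to a$ in probability.
\end{lemma}

\begin{proof}
Let $p=\lambda/n$ and $L=\lceil2\log n/\log(1/\alpha)\rceil$. Since $\alpha^L\le n^{-2}$, by (B) a.a.s.\ all components have size at most $L$. Let $X_t$ count the tree components of size at most $L$ with exactly $t$ vertices in $S$. By Cayley's formula, a given set of $s$ vertices spans a tree component with probability
\[
\pi_s=s^{s-2}p^{s-1}(1-p)^{s(n-s)+\binom{s-1}{2}}.
\]
Note that $L$ and $(1+o(1))^L$ are both $n^{o(1)}$. Together with Stirling's formula, this gives, uniformly in $1\le t\le s\le L$,
\[
\binom{|S|}{t}\binom{n-|S|}{s-t}=n^{o(1)}\,\frac{n^s}{s!}\binom st q^t(1-q)^{s-t}
\qquad\text{and}\qquad
\frac{n^s}{s!}\,\pi_s=n^{1+o(1)}\alpha^s.
\]
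Consequently,
\[
\E[X_t]=n^{1+o(1)}\sum_{s=t}^{L}\binom st q^t(1-q)^{s-t}\alpha^s.
\]
Since $\sum_{s\ge t}\binom st z^{s-t}=(1-z)^{-t-1}$ for $|z|<1$, the same sum over all $s\ge t$ equals $r^t/(1-\alpha+\alpha q)$. The terms with $s>L$ contribute at most $\sum_{s>L}\alpha^s=\cO(n^{-2})$. Hence, uniformly in $t\ge1$,
\begin{equation}\label{eq:EX}
\E[X_t]\le n^{1+o(1)}r^t,\qquad\text{with equality if }r^t\ge1/n.
\end{equation}

Fix $\eps\in(0,1)$. By~\eqref{eq:EX}, the sum of $\E[X_t]$ over $t\ge(1+\eps)a\log n$ is at most $n^{-\eps+o(1)}$, so a.a.s.\ $M(S)\le(1+\eps)a\log n$. For $t=\lfloor(1-\eps)a\log n\rfloor$, we get instead $\E[X_t]=n^{\eps+o(1)}\to\infty$. Distinct components are disjoint, and two disjoint sets of sizes $s,s'\le L$ both span tree components with probability $\pi_s\pi_{s'}(1-p)^{-ss'}=(1+o(1))\pi_s\pi_{s'}$. Thus $\E[X_t^2]\le\E[X_t]+(1+o(1))\E[X_t]^2$. By Chebyshev's inequality, a.a.s.\ $X_t\ge1$, and then $M(S)\ge t$.
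\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}~(i)}{Proof of Part (i)}}

If $\lambda_1^*\le1$, then (A) applied to $G^1$ gives the result with $a_1=0$. So let $\lambda_1^*>1$, and set $\mu_i=\mu(\lambda_i^*)>0$ and $\delta=\frac12\min_i\mu_i$. For $i\in[k]$ and $I\subseteq[k]$, define
\[
B_i=\{v:|\cC^i(v)|\ge\delta n\},\qquad B_I=\bigcup_{i\in I}B_i,\qquad A=\bigcap_{i=1}^kB_i.
\]
By (A), a.a.s.\ each $B_i$ is the vertex set of the largest component of $G^i$. In that case $A$ is empty or a CA-component, and every other CA-component lies in a smaller component of some $G^i$. By (A) and inclusion-exclusion,
\begin{equation}\label{eq:IE}
\Cmax=|A|+\oP(n)\qquad\text{and}\qquad |A|=\sum_{\emptyset\ne I\subseteq[k]}(-1)^{|I|+1}|B_I|.
\end{equation}
We show that each $|B_I|/n$ converges in probability to a constant.

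\emph{Concentration.} Let $W=|B_1|+\dots+|B_k|$. Adding edges can only enlarge the sets $B_i$. When a vertex enters one $B_i$, the variable $W$ grows by $1$ and $|B_I|$ grows by $0$ or $1$. So $|B_I|$ and $W-|B_I|$ are both non-decreasing, and (C) yields
\[
\Var|B_I|\le\Var|B_I|+\Var(W-|B_I|)\le\Var W=o(n^2).
\]
The last step holds because $W/n$ is bounded and converges in probability to a constant. Thus $|B_I|=b_I(n)\,n+\oP(n)$, where $b_I(n)=\E|B_I|/n=\Pr(w\in B_I)$ for any fixed vertex $w$.

\emph{Convergence of the mean.} Define $B_i'$ and $B_I'$ like $B_i$ and $B_I$, with the same threshold $\delta n$, in the graph $G-w$. We have $B_i'\subseteq B_i$, and by (A) both sets have size $\mu_in+\oP(n)$. Hence $|B_I'|=b_I(n)\,n+\oP(n)$ as well.

Let $\cE_i$ be the event that $w$ has an edge to $B_i'$ in a color other than $i$. The events $(\cE_i)_{i\in I}$ all fail exactly when, for each color $j$, there is no edge of color $j$ from $w$ to $B'_{I\setminus\{j\}}$. Conditioning on $G-w$ gives
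\begin{equation}\label{eq:cavity}
\Pr\Big(\bigcup_{i\in I}\cE_i\Big)=1-\E\prod_{j=1}^k\Big(1-\frac{\lambda_j}{n}\Big)^{|B'_{I\setminus\{j\}}|}=1-\exp\Big(-\sum_{j=1}^k\lambda_j\,b_{I\setminus\{j\}}(n)\Big)+o(1).
\end{equation}
For $I=\{i\}$, this tends to $1-\e^{-\lambda_i^*\mu_i}=\mu_i$, which is also the limit of $\Pr(w\in B_i)$. As $\cE_i\subseteq\{w\in B_i\}$, these two events differ by an event of probability $o(1)$. So for every $I$, the left-hand side of~\eqref{eq:cavity} is $b_I(n)+o(1)$. Any limit point $(b_I)$ of the vectors $(b_I(n))_{I\subseteq[k]}$ therefore satisfies $b_\emptyset=0$, $b_{\{i\}}=\mu_i$ and
\[
b_I=1-\e^{-c_I-d_Ib_I},\qquad\text{where }c_I=\sum_{j\in I}\lambda_jb_{I\setminus\{j\}}\text{ and }d_I=\sum_{j\notin I}\lambda_j.
\]
If $|I|\ge2$, then $c_I>0$, because $b_J\ge\min_i\mu_i$ for nonempty $J$. The function $b\mapsto1-\e^{-c_I-d_Ib}-b$ is then concave and positive at $0$, so it has at most one zero in $[0,1]$. By induction on $|I|$ the limit point is unique, and every $b_I(n)$ converges.

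By~\eqref{eq:IE}, $\Cmax/n$ converges in probability to the constant $a_1=\lim_n\E|A|/n=\lim_n\Pr(w\in A)$. Finally, (C) and the inclusion $A\subseteq B_1$ give $0<\mu_1\cdots\mu_k\le a_1\le\mu_1<1$.\qed

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}~(ii)}{Proof of Part (ii)}}

Let $M^*$ be the largest number of vertices shared by a tree component of $G_k$ and a component of $G^k$. Such vertices are CA-connected, so $\Cmax\ge M^*$.

For the converse, use Lemma~\ref{lem:H} with $m=k-1$, and let $U$ be the set of vertices $v$ such that $H(v)$ contains a cycle. CA-connected vertices have the same graph $H(v)$, so $\widetilde\cC(v)\subseteq U$ for $v\in U$. If $v\notin U$, then $H(v)$ is a tree, and so is the component of $v$ in $G_k$, which is a subgraph of it. Moreover, the unique path in $H(v)$ from $v$ to any $u\in\widetilde\cC(v)$ must avoid each of the colors $1,\dots,k-1$, so it lies in $G_k$. As $\widetilde\cC(v)$ also lies in $\cC^k(v)$, we get $|\widetilde\cC(v)|\le M^*$. Altogether,
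\begin{equation}\label{eq:reduction}
M^*\le\Cmax\le M^*+|U|,\qquad\text{where }\E|U|=\cO(1).
\end{equation}

Let $S_1$ be the vertex set of a largest component of $G^k$. Starting from the partition of $[n]$ into components of $G^k$, repeatedly merge two parts whose union has size at most $|S_1|$. At the end, at most one part has size $|S_1|/2$ or less, so there are $h\le1+2n/|S_1|$ parts. Enlarge them to sets $S_1,\dots,S_h$ of size exactly $|S_1|$, making all choices as functions of $G^k$. Every component of $G^k$ lies in one of these sets. With $M(\cdot)$ defined for the graph $G_k$, it follows that
\begin{equation}\label{eq:cover}
M(S_1)\le M^*\le\max_{j\le h}M(S_j).
\end{equation}

We apply Lemma~\ref{lem:trees} with $\lambda=\lambda_k\le\lambda_{k-1}^*<1$ and $q=\mu(\lambda_k^*)$, for which $a=a_2$. By (A), there is a sequence $\eta_n\to0$ such that a.a.s.\ $\big||S_1|/n-q\big|\le\eta_n$, and on this event $h=\cO(1)$. The lemma holds for every sequence of sets with sizes in this range, hence uniformly over such sets. Since $G_k$ is independent of $G^k$, we may condition on $G^k$ and take a union bound over $j\le h$. This shows that both bounds in~\eqref{eq:cover} are $a_2\log n+\oP(\log n)$, and~\eqref{eq:reduction} completes the proof.\qed

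\subsection{\texorpdfstring{Proofs of Theorem~\ref{thm:main}~(iii) and Corollary~\ref{cor:poisson}}{Proofs of Part (iii) and of the corollary}}

In this section $\lambda_k^*<1$, and $H(v)$ is defined with $m=k$.

View a cycle $Z$ as a colored graph on its own. Two distinct vertices are CA-connected in $Z$ if and only if no color appears on both arcs between them. We call the CA-components of $Z$ of size at least $2$ its \emph{blocks}, and say that $Z$ is \emph{split} if it has a block. The \emph{profile} $x(Z)$ records, for each $\ell\ge2$, the number $x_\ell(Z)$ of blocks of size $\ell$.

\begin{lemma}\label{lem:blocks}
Suppose that no $H(v)$ contains more than one cycle. Then the CA-components of $G$ of size at least $2$ are exactly the blocks of the cycles of $G$, and each is a block of only one cycle.
\end{lemma}

\begin{proof}
Let $u\in\widetilde\cC(v)\setminus\{v\}$. No single edge separates $u$ from $v$ in $H(v)$, because an edge of color $i$ is avoided by a path from $u$ to $v$ in $\cC^i(v)$. So every edge of every path from $u$ to $v$ in $H(v)$ lies on a cycle of $H(v)$. Hence $H(v)$ has exactly one cycle $Z$, it contains all these paths, and $u$ and $v$ are CA-connected in $Z$. As $Z$ does not depend on $u$, the set $\widetilde\cC(v)$ lies in a block of $Z$. It equals this block, since CA-connectivity in $Z$ implies CA-connectivity in $G$.

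Conversely, let $u\ne v$ be in a block of some cycle $Z'$. Each of the two arcs between them misses a color, namely any color of the other arc, and so lies in $H(v)$. Thus $Z'$ is the unique cycle of $H(v)$, and by the above the block is $\widetilde\cC(v)$.
\end{proof}

\begin{lemma}\label{lem:profiles}
Blocks have size at most $k$, and the set of possible profiles of split cycles is $\cX$.
\end{lemma}

\begin{proof}
Number the vertices of a cycle $0,\dots,s-1$ and its edges $e_1,\dots,e_s$ in cyclic order, so that $e_j$ leads from $j-1$ to $j$ modulo $s$. The sum $\sum_{\ell\ge2}(\ell-1)x_\ell$ counts the vertices $v$ that are CA-connected to some $u<v$. For such a vertex $v$, the color of $e_v$ does not appear on $e_{v+1},\dots,e_s$. These edges $e_v$ thus have distinct colors, all different from the color of $e_s$. So the sum is at most $k-1$, and in particular $x_\ell=0$ for $\ell>k$.

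Conversely, given $x\in\cX$, take disjoint paths, $x_\ell$ of them with $\ell$ vertices for each $\ell$. Give their edges distinct colors from $[k-1]$, and link the paths into a cycle by edges of color $k$. Deleting color $k$ leaves the paths, while deleting another color removes at most one edge. So the blocks are the vertex sets of the paths.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $Y_x$ be the number of cycles of $G$ with profile $x$. Then $(Y_x)_{x\in\cX}$ converges in distribution to a vector of independent Poisson variables with means $\beta_x\in(0,\infty)$.
\end{lemma}

\begin{proof}
For $s\ge2$, let $w_s(x)$ be the sum of $\lambda_{c_1}\cdots\lambda_{c_s}$ over all $(c_1,\dots,c_s)\in[k]^s$ such that a cycle with these successive edge colors has profile $x$. (For $s=2$, this forces $c_1\ne c_2$.) A cycle of length $s$ can be traversed in $2s$ ways, so the expected number of cycles of $G$ with length $s$ and profile $x$ is
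\[
\frac{n(n-1)\cdots(n-s+1)}{n^s}\cdot\frac{w_s(x)}{2s}.
\]
Set $\beta_x=\sum_{s\ge2}w_s(x)/(2s)$, which is positive by Lemma~\ref{lem:profiles}. A split cycle consists of two arcs, each missing a color. Choosing the arcs and the two missing colors gives $w_s(x)\le s^2k^2(\lambda_k^*)^s$. Hence $\beta_x<\infty$, and the expected number of split cycles longer than $L$ tends to $0$ as $L\to\infty$, uniformly in $n$.

It is therefore enough to prove the convergence for cycles of length at most a fixed $L$, with means $\beta_{x,L}=\sum_{s=2}^Lw_s(x)/(2s)$. The joint factorial moment of orders $(j_x)_{x\in\cX}$ is the expected number of ways to choose, for every $x$, an ordered list of $j_x$ distinct such cycles with profile $x$. Choices of vertex-disjoint cycles contribute $\prod_x\beta_{x,L}^{j_x}+o(1)$, by the same count as above. In any other choice, the union of the cycles has more edges than vertices. There are boundedly many shapes for this union, so these choices contribute $\cO(1/n)$. Now apply (D).
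\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
By Lemma~\ref{lem:H}~(b), the hypothesis of Lemma~\ref{lem:blocks} holds a.a.s. When it does, Lemmas~\ref{lem:blocks} and~\ref{lem:profiles} give $\Cmax\le k$ and $(N_2,\dots,N_k)=\sum_{x\in\cX}Y_x\cdot x$. The limit law follows from Lemma~\ref{lem:poisson}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
The limit of $N_\ell$ is $\sum_xx_\ell P_x$. Every $x\in\cX$ satisfies $\sum_{\ell>(k+1)/2}x_\ell\le1$. So the limits with $\ell>(k+1)/2$ are sums of the $P_x$ over disjoint nonempty subsets of $\cX$, and hence are independent Poisson variables with positive means. If $\ell\le(k+1)/2$, then some $x\in\cX$ has $x_\ell=2$. The variance of the limit then exceeds its mean by $\sum_xx_\ell(x_\ell-1)\beta_x>0$, so the limit is not Poisson.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The logarithmic and the bounded regime are both governed by the graph $H(v)$. The largest CA-component comes from a vertex where $H(v)$ is a tree in the first case, and all nontrivial CA-components come from vertices where it has one cycle in the second. Lichev and Schapira conjecture that $\Cmax/\log n$ also converges when $\lambda_{k-1}^*\ge1>\lambda_1^*$, and we do not address this question. Lemma~\ref{lem:H} still applies in that range, with $m$ the last index such that $\lambda_m^*<1$. However, the graphs $G^{m+1},\dots,G^k$ then share edges with $G_{m+1}\cup\dots\cup G_k$, so the independence that allowed us to use Lemma~\ref{lem:trees} is lost.

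\begin{thebibliography}{99}

\bibitem{BJR07} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31 (2007), 3--122.

\bibitem{ER60} P.~Erd\H{o}s and A.~R\'enyi. On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.

\bibitem{Har60} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{Hof17} R.~van~der Hofstad. \emph{Random Graphs and Complex Networks}, Volume~1. Cambridge University Press, 2017.

\bibitem{JLR00} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{KKCZ18} A.~Kadovi\'c, S.~M. Krause, G.~Caldarelli and V.~Zlati\'c. Bond and site color-avoiding percolation in scale-free networks. \emph{Phys. Rev. E} 98 (2018), 062308.

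\bibitem{KDZ16} S.~M. Krause, M.~M. Danziger and V.~Zlati\'c. Hidden connectivity in networks with vulnerable classes of nodes. \emph{Phys. Rev. X} 6 (2016), 041022.

\bibitem{KDZ17} S.~M. Krause, M.~M. Danziger and V.~Zlati\'c. Color-avoiding percolation. \emph{Phys. Rev. E} 96 (2017), 022313.

\bibitem{Lic24} L.~Lichev. Color-avoiding percolation of random graphs: between the subcritical and the intermediate regime. \emph{Discrete Math.} 347 (2024), no.~1. arXiv:2301.09910.

\bibitem{LS} L.~Lichev and B.~Schapira. Color-avoiding percolation on the Erd\H{o}s-R\'enyi random graph. \emph{Ann. Henri Lebesgue} 8 (2025), 35--65. arXiv:2211.16086.

\bibitem{New80} C.~M. Newman. Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} 74 (1980), 119--128.

\bibitem{RVFM22} B.~R\'ath, K.~Varga, P.~T. Fekete and R.~Molontay. Color-avoiding percolation in edge-colored Erd\H{o}s-R\'enyi graphs. arXiv:2208.12727, 2022.

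\end{thebibliography}

\end{document}
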